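\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Quasi-Anosov diffeomorphisms in dimension three]
{A short proof of the classification of quasi-Anosov diffeomorphisms in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D05; 37D20}
\keywords{Hyperbolic set, quasi-Anosov, expanding attractor, transverse measure}

\begin{abstract}
Fisher and Rodriguez Hertz classified the closed 3-manifolds that are hyperbolic sets, together with their dynamics. We give a direct proof, which needs neither the structure theory of codimension-one attractors nor the Franks--Newhouse theorem. It also sharpens the non-orientable case: quotients of tori by involutions never occur, and the manifold is always a connected sum of tori and sphere bundles over the circle.
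\end{abstract}
\maketitle

\section{Introduction}

Which closed manifolds occur as hyperbolic sets, and with what dynamics? The question goes back to Hirsch \cite{hirsch}. Anosov diffeomorphisms give the obvious examples, and Franks and Robinson \cite{FR} found a non-Anosov one on $\T^3\#\T^3$. In dimension three the answer is due to Fisher and Rodriguez Hertz \cite{FRH}. We give a short proof of their result in the following form, where a \emph{handle} is either $S^2\times S^1$ or the twisted $S^2$-bundle over $S^1$.

\begin{teo}\label{topology}
Let $M$ be a closed connected 3-dimensional submanifold of $N$ that is a hyperbolic set for a diffeomorphism $f:N\to N$. Then $M$ has a prime decomposition
$$M=T_1\#\dots\#T_k\#H_1\#\dots\#H_r,\qquad k\ge1,\quad r\ge0,$$
where each $T_i$ is $\T^3$ and each $H_j$ is a handle. If $M$ is orientable, every $H_j$ is $S^2\times S^1$.
\end{teo}

By a theorem of Ma\~n\'e, the maps $f|_M$ are exactly the \emph{quasi-Anosov} diffeomorphisms, that is, the Axiom A diffeomorphisms of $M$ with
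\begin{equation}\label{qt}
T_xW^s(x)\cap T_xW^u(x)=\{0\}\qquad\text{for all }x\in M.
\end{equation}
The same method gives the dynamical half of the classification.

\begin{teo}\label{dynamics}
Let $g$ be a quasi-Anosov diffeomorphism of a closed connected 3-manifold.
\begin{enumerate}
\item Every basic set of $g$ is a codimension-one expanding attractor, a codimension-one shrinking repeller, or a periodic orbit of saddle type.
\item Let $\Lambda$ be a connected component of one of the expanding attractors, and $n$ its period. There are a hyperbolic automorphism $A$ of $\T^3$ of stable index one and a finite $A$-invariant set $Q$ such that $g^n|_{W^s(\Lambda)}$ is topologically conjugate to the DA-diffeomorphism $f^A_Q$ on $\T^3-Q$. The same holds for the repellers, with $g^{-1}$ in place of $g$.
\end{enumerate}
\end{teo}

For orientable $M$ these are Theorems 1.1 and 1.2 of \cite{FRH}. For non-orientable $M$ there are two differences. First, \cite{FRH} allows each torus to be divided by an involution, and we show that this involution is always the identity. In particular, the Axiom A example of Zhuzhoma and Medvedev \cite{ZM}, quoted in \cite{FRH} as a non-orientable instance, cannot be made to satisfy \eqref{qt}. Second, all handles are written as $S^2\times S^1$ in \cite{FRH}, but twisted ones have to be admitted; see \S\ref{s.example}.

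The proof in \cite{FRH} rests on Plykin's classification of codimension-one attractors \cite{P1,P2,P3}, on the orientability theorem of \cite{ZM}, and on adaptations of several results of Grines and Zhuzhoma \cite{GZ}. Later papers \cite{GMZ,MZ2} decompose orientable manifolds of any dimension $\ge3$, taking the nature of the basic sets as a hypothesis. All the earlier proofs that we know obtain the tori from Plykin's theorem.

We use none of these results. Besides Ma\~n\'e's theorem, we need only the general facts listed in \S\ref{s.basic}. There are two main steps. An explicit formula, \eqref{chart}, identifies each complementary region of an attractor in its basin with $\R^3-\{0\}$; it closes up the basin and provides the spheres along which $M$ splits. Then we integrate the transverse measure of the attractor on the universal cover of the closed-up basin. A generic level of the resulting function meets every stable line exactly once, so it is a single unstable plane, and this forces the fundamental group to be $\Z^3$. Theorem \ref{topology} follows in \S\ref{s.topology} without constructing any conjugacy. Section \ref{s.DA} serves only for Theorem \ref{dynamics}(2).

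Several ideas are borrowed. Boundary periodic points and their pairing (Lemma \ref{sides}) are due to Grines \cite{G} and Plykin. Compactifying the basin by points is Plykin's idea, and the projective planes of Lemma \ref{slabs} appear in \cite{ZM,MZ1}. Lemma \ref{saddles} is a variant of arguments in \cite{newhouse,GZ,FRH}. Our use of the transverse measure is inspired by Hiraide's proof \cite{hiraide} of the Franks--Newhouse theorem and by the period homomorphism of a measured foliation \cite{plante}. Proposition \ref{torus} is akin to the theorems of Rosenberg, Gabai and Li on foliations and laminations by planes \cite{rosenberg,li}. The use of Franks' semiconjugacy in \S\ref{s.DA} follows \cite{franks,GZ79}. We have not found the obstruction that removes the involutions, Lemma \ref{noP2}, in the literature.

\section{Basic definitions}\label{s.basic}

We refer to \cite{shub,smale} for hyperbolic sets, Axiom A and the spectral decomposition. The \emph{stable index} of a hyperbolic set is $\dim E^s$. An \emph{attractor} is a basic set $\Lambda$ with $W^u(\Lambda)=\Lambda$. It is a \emph{codimension-one expanding attractor} if its stable index is one; we allow $\Lambda=M$. Shrinking repellers are the corresponding objects for the inverse map.

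The following facts about an Axiom A diffeomorphism are standard. Every point lies in the stable manifold of a non-wandering point, and likewise for unstable manifolds. The basins of the attractors are open and have dense union. An attractor has finitely many components, each mixing for its return map. In a basic set that is not a single orbit, every periodic point has homoclinic points.

Let $g$ be a diffeomorphism of a closed 3-manifold. We call $K$ a \emph{laminated set} if it is a compact invariant hyperbolic set of stable index one that contains the unstable manifolds of its points. These manifolds are planes, the \emph{leaves} of $K$. Transitivity is not assumed. The basin $W^s(K)$ is open and is foliated by complete stable lines, tangent to a continuous line field $E^s$. By the local product structure, each point of $K$ has small neighborhoods $D^2\times[-1,1]$, called \emph{boxes}, in which the verticals are stable arcs and $K$ is a union of horizontal unstable discs, the \emph{plaques}. Since leaves are simply connected, $E^s$ is orientable along each of them, and the holonomy of $K$ along a loop in a leaf is the identity near the base point.

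We use a metric in which $g$ expands the leaves. We may also assume that $g$ multiplies the length of every stable arc in $W^s(K)$ by at most some $\nu<1$: take $\nu$ close to $1$ and replace the norm on $E^s$ by $\sum_{n\ge0}\nu^{-n}|Tg^nv|$.

\begin{teo}[Ruelle--Sullivan \cite{RS}]\label{measure}
Let $\Lambda$ be an infinite mixing basic set. There are $\lambda\in(0,1)$ and, on each $W^s(x)$ with $x\in\Lambda$, a locally finite measure $\mu$ with support $W^s(x)\cap\Lambda$, such that these measures are invariant under local unstable holonomy and $\mu(gJ)=\lambda\mu(J)$.
\end{teo}

These measures have no atoms, since the backward iterates of an atom would have unbounded mass.

From topology we use invariance of domain and three classical theorems. An involution of the plane with exactly one fixed point is conjugate to $-\mathrm{id}$ (Brouwer and Ker\'ekj\'art\'o, see \cite{CK}). A bicollared sphere in $\R^3$ bounds a ball \cite{brown}. A closed 3-manifold with universal cover $\R^3$ and fundamental group $\Z^3$ is homeomorphic to $\T^3$ \cite{waldhausen}.

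\section{Quasi-Anosov diffeomorphisms}

\begin{teo}[Ma\~n\'e \cite{mane}]\label{mane}
A diffeomorphism $g$ of a closed manifold $M$ is quasi-Anosov if and only if there are a diffeomorphism $f:N\to N$ and an embedding $i:M\to N$ such that $fi=ig$ and $i(M)$ is a hyperbolic set for $f$.
\end{teo}

Let $g$ be quasi-Anosov with $\dim M=3$. Rather than ordering the basic sets, we collect them in two groups:
$$\cA=\{x\in M:\dim W^u(x)=2\},\qquad \cR=\{x\in M:\dim W^s(x)=2\}.$$

\begin{prop}\label{pair}
The sets $\cA$ and $\cR$ are disjoint, possibly empty, laminated sets for $g$ and $g^{-1}$ respectively. Their union contains $\Omega(g)$, and
$$W^s(\cA)=M-\cR,\qquad W^u(\cR)=M-\cA.$$
\end{prop}

\begin{proof}
There are no periodic sinks. Otherwise, by \eqref{qt}, every point of the open basin would have a zero-dimensional unstable manifold, and so would itself be a periodic sink. Likewise there are no sources. Hence all stable and unstable manifolds have dimension $1$ or $2$, and $\Omega(g)\subset\cA\cup\cR$. By \eqref{qt}, $\cA\cap\cR=\emptyset$.

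Embed $M$ as in Theorem \ref{mane}. Then $T_xW^u(x)$ is the intersection of $T_xM$ with the unstable space of $f$, as both consist of the vectors of $T_xM$ with bounded backward orbit. The same holds for $T_xW^s(x)$. The dimensions of these intersections are upper semicontinuous, so $\cA$ and $\cR$ are compact. On these sets the two intersections span $T_xM$, which gives hyperbolicity. Finally, $x\in W^s(\cA)$ exactly when $\dim W^s(x)=1$, and similarly for $\cR$.
\end{proof}

\section{Codimension-one attractors and their gaps --\\ Proof of Theorem \ref{dynamics}(1)}

Let $K$ be any laminated set. A \emph{gap} is a component of $W^s(x)-K$, with $x\in K$; it is a bounded arc or a ray. A \emph{side} is a leaf together with an orientation of $E^s$ along it. For $x$ in a side $L$, let $\ell(x)\in[0,\infty]$ be the length of the gap that leaves $x$ in the positive direction, or $0$ if there is none. The boxes show that $\ell$ either vanishes on $L$, or is positive and continuous on $L$. In the second case we call $L$ \emph{free}.

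\begin{lema}\label{sides}
There are finitely many free sides. Each free side $L$ has exactly one point $p$ with $\ell(p)=\infty$. This point is periodic, and $\ell(x)\to0$ as $x\to\infty$ in $L$. Moreover, there are a free side $L'$, with corresponding point $p'$, and a homeomorphism $\varphi:L\to L'$ that takes $p$ to $p'$ and each $x\ne p$ to the other end of its gap.
\end{lema}

\begin{proof}
Cover $K$ by finitely many boxes with verticals shorter than $1$. A point with $\ell\ge1$ lies in the highest or the lowest plaque of its box, so all such points lie in a finite union $Z$ of plaques. Since $\ell(gx)\le\nu\ell(x)$, any finite family of free sides is carried by a high power of $g^{-1}$ to sides that meet $Z$. Thus there are finitely many free sides, and after passing to an iterate $g$ fixes each of them.

The contraction $g^{-1}|_L$ has a fixed point $p$, and $\ell(p)\le\nu\ell(p)$ gives $\ell(p)=\infty$. Conversely, if $\ell(x)=\infty$, the forward orbit of $x$ stays in the bounded subset $Z\cap L$ of $L$, so $x=p$. Hence $\ell$ is bounded on a compact fundamental domain of $L-\{p\}$, and tends to $0$ at infinity.

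Passing to the other end of a gap is a continuous involution of the disjoint union of the punctured planes $L-\{p\}$, so it permutes them. It commutes with $g$, and therefore extends continuously to the punctures.
\end{proof}

We say that $L$ is \emph{paired} with $L'$.

\begin{lema}\label{slabs}
Each component $U$ of $W^s(K)-K$ is the union of the gaps that leave two paired sides $L,L'$. It is homeomorphic to $\R^3-\{0\}$ if $L\ne L'$, and to $(\R^3-\{0\})/\pm\mathrm{id}$ if $L=L'$. In this chart the gaps are vertical, and a sequence in $U$ tends to $0$ if and only if it leaves every compact subset of $W^s(K)$.
\end{lema}

\begin{proof}
These unions of gaps are connected, open by invariance of domain, and partition $W^s(K)-K$. So they are its components.

Let $\tilde U$ consist of the points $z\in U$ together with an orientation of their gap that leads away from $L$ or towards $L'$. This is $U$ itself if $L\neq L'$, and a double cover of $U$ otherwise. Let $a(z),b(z)\in(0,\infty]$ be the backward and forward distances from $z$ to $K$ along the gap. Let $x(z)\in L$ be the initial point of the gap, with $x(z)=p$ on the ray that ends at $p'$. These functions are continuous, because $(x,a)$ are coordinates where $a<\infty$, $(\varphi(x),b)$ are coordinates where $b<\infty$, and $a+b=\ell(x)$. Put
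\begin{equation}\label{chart}
t=\frac1b-\frac1a .
\end{equation}
Then $t$ increases from $-\infty$ to $\infty$ along each bounded gap, from $-\infty$ to $0$ along the ray that starts at $p$, and from $0$ to $\infty$ along the ray that ends at $p'$. So
$$(x,t):\tilde U\longrightarrow (L\times\R)-\{(p,0)\}$$
is a continuous bijection of 3-manifolds, hence a homeomorphism. If $L=L'$, the deck transformation is $(x,t)\mapsto(\varphi(x),-t)$, and $\varphi$ is conjugate to $-\mathrm{id}$ because it fixes only $p$.

A sequence leaves every compact subset of $W^s(K)$ exactly when its stable distance $\min(a,b)$ to $K$ tends to $\infty$. This amounts to $\ell(x)\to\infty$ and $t\to0$, that is, to $(x,t)\to(p,0)$.
\end{proof}

For the rest of this section $g$ is quasi-Anosov. By Proposition \ref{pair}, each component of $M-(\cA\cup\cR)$ has two such charts, one from $\cA$ and one from $\cR$. A point tends to $0$ in the first when it approaches $\cR$, and in the second when it approaches $\cA$. Therefore
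\begin{equation}\label{ends}
\text{the change of charts exchanges the ends $0$ and $\infty$.}
\end{equation}

Let $K\subset\cA$ be a laminated set and $L$ a free side of $K$. The closed gaps $J_x=[x,\varphi(x)]$ form an interval bundle over $L-\{p\}$, and the leaves of $\cA$ are transverse to its fibers. So a path from $x$ to $x'$ in $L-\{p\}$ lifts to the leaves of $\cA$, and defines an increasing homeomorphism $J_x\cap\cA\to J_{x'}\cap\cA$. We call it \emph{sliding}. It depends only on the homotopy class of the path.

The next lemma is immediate when $M$ is orientable, since $(\R^3-\{0\})/\pm\mathrm{id}$ is not.

\begin{lema}\label{noP2}
No free side of a laminated set $K\subset\cA$ is paired with itself.
\end{lema}

\begin{proof}
Suppose $L=L'$. Sliding from $x$ to $\varphi(x)$ gives a decreasing homeomorphism $m$ of $J_x\cap\cA$. It has no fixed point, because $E^s$ is orientable along leaves. If $u$ is the last point with $u<m(u)$, then $(u,m(u))$ is a gap of $\cA$, and the track of $u$ shows that it leaves the same side at both ends. So we may assume $K=\cA$.

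The corresponding component $U$ has fundamental group $\Z/2$, so both of its charts are of the second kind. The change from the $\cR$-chart to the $\cA$-chart lifts to an odd homeomorphism $j$ of $\R^3-\{0\}$, and $j(y)\to\infty$ as $y\to0$ by \eqref{ends}. Let $e$ be the vertical unit vector and $0<\eps<1$. The map
$$G(y)=\frac{j(y+\eps e)-j(y-\eps e)}{|j(y+\eps e)-j(y-\eps e)|}\in S^2,\qquad y\ne\pm\eps e,$$
is even. Remove from the closed unit ball three small open balls about $0$ and $\pm\eps e$, and divide by $\pm\mathrm{id}$. Then $G$ descends to a compact 3-manifold bounded by an outer projective plane, an inner projective plane and a sphere. Its three boundary degrees add up to $0$ modulo $2$. On the inner projective plane $G$ is almost constant, so the degree is $0$. On the small sphere about $\eps e$, it is close to $-j(y-\eps e)/|j(y-\eps e)|$, which has degree $\pm1$. Hence $G$ has odd degree on the outer projective plane, and $G(y)=e$ for some $y$ with $|y|=1$.

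The points $y\pm\eps e$ thus lie on a common vertical in both charts. Letting $\eps\to0$ along a subsequence, we get pairs of distinct points of $U$ joined by an unstable arc and by a stable arc, both of which shrink to a point $z\in U$. The line fields $E^s$ and $E^u$ are continuous on $U$, so the directions of the chords converge to both $E^s_z$ and $E^u_z$. This contradicts \eqref{qt}.
\end{proof}

Pass to an iterate of $g$ for which all attractors and repellers are connected.

\begin{lema}\label{saddles}
Let $z\in\cA$ be a periodic point that lies in no attractor. There is an attractor $\Lambda\subset\cA$ such that every point of $W^u(z)-\{z\}$ lies in a bounded gap of $\Lambda$, and no two lie in the same gap. The set $\Lambda\cup W^u(z)$ is compact and connected.
\end{lema}

\begin{proof}
We may assume $g(z)=z$. A box at $z$ meets the basin of some attractor $\Lambda$, necessarily contained in $\cA$. This basin is a union of stable lines, so it meets $W^u(z)$. The plane $W^u(z)$ misses $\Lambda$, and only finitely many gaps are rays. Hence $W^u(z)$ meets some $J_x$, with $x\in L-\{p\}$ and $L$ a free side of $\Lambda$.

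Let $E\subset L$ be the closed exterior of a circle around $p$ through $x$, and let $m$ be the sliding map of $J_x\cap\cA$ around this circle. Each orbit of $m$ is monotone, so it converges to a fixed point. Near a fixed point $m$ is the identity, since the leaves have no holonomy. Therefore $m=\mathrm{id}$, and $W^u(z)$ contains the image $V$ of a section of the interval bundle over $E$. By Lemma \ref{noP2}, distinct points of $E$ have distinct gaps, so the section is injective and $V$ meets each gap at most once.

As $\ell\to0$ at infinity, the end of $V$ accumulates only on $\Lambda$. So $V$ is a properly embedded copy of $S^1\times[0,\infty)$ in the plane $W^u(z)$; that is, $V$ is the closed exterior of a Jordan curve. This gives the last assertion. The first follows because any two points of $W^u(z)-\{z\}$ are carried into $V$ by a high power of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dynamics}(1)]
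A point $z$ as in Lemma \ref{saddles} has no homoclinic points, so its basic set is a periodic orbit. All other basic sets in $\cA$ are attractors of stable index one. Apply the same argument to $g^{-1}$ and $\cR$.
\end{proof}

\section{Proof of Theorem \ref{topology}}\label{s.topology}

Let $K$ be a connected laminated set with no side paired with itself. Add to $W^s(K)$ the origin of each chart of Lemma \ref{slabs}. By that lemma, the result is a closed connected topological 3-manifold $X_K$, the end compactification of $W^s(K)$. We call the sets $U\cup\{0\}\cong\R^3$ \emph{slabs}. Each origin joins two stable rays, so the stable foliation extends to a one-dimensional foliation $\cS$ of $X_K$, vertical in the slabs. We refer to its leaves as \emph{lines}.

\begin{prop}\label{torus}
If a connected attractor $\Lambda\subset K$ meets every line of $\cS$, then $X_K$ is homeomorphic to $\T^3$.
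\end{prop}

\begin{proof}
Let $\tilde X$ be the universal cover of $X_K$, let $\Gamma$ be the deck group, and let $\tilde\Lambda$ be the preimage of $\Lambda$. Choose a continuous length element along $\cS$ by a partition of unity, and orient the lifted lines. They become the orbits of a flow $\psi$ on $\tilde X$.

In a box of $\tilde\Lambda$, integrate the measure $\mu$ of Theorem \ref{measure} along the verticals, starting from a plaque. Off $\tilde\Lambda$, take constant functions. These local functions agree on overlaps up to locally constant terms. As $\tilde X$ is simply connected, we obtain a continuous function
$$F:\tilde X\to\R$$
whose increment along each positively oriented arc of a line is the measure of that arc. It is constant on each leaf of $\tilde\Lambda$ and on each component of $\tilde X-\tilde\Lambda$. For $\gamma\in\Gamma$ we have
\begin{equation}\label{period}
F\circ\gamma=\pm F+c(\gamma),\qquad c(\gamma)\in\R,
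\end{equation}
where the sign records whether $\gamma$ preserves the orientation of the lines.

The function $F\circ\psi_T-F\circ\psi_{-T}$ descends to $X_K$ and is non-decreasing in $T$. At each point it is positive for large $T$, since every line meets $\Lambda$. By compactness it has a positive lower bound for some $T$. Replacing $T$ by a multiple, we get
\begin{equation}\label{growth}
F\circ\psi_T\ge F+1 .
\end{equation}
So $F$ maps each line monotonically onto $\R$.

Call a level $P=F^{-1}(s)$ \emph{regular} if $s$ is not one of the countably many values of $F$ on $\tilde X-\tilde\Lambda$. Such a level is a union of leaves. It meets each line exactly once, because an open arc of measure zero misses $\tilde\Lambda$. In particular it meets each box in at most one plaque, so it is a surface whose components are leaves. The flow gives a continuous bijection, hence a homeomorphism,
$$P\times\R\to\tilde X .$$
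Thus $P$ is connected, and is a single leaf. It covers a leaf of $\Lambda$, which is a plane, so it is a plane and projects injectively to $X_K$.

It follows that $\tilde X\cong\R^3$, and so $\Gamma$ is torsion-free. By \eqref{period}, $\Gamma$ acts on $\R$ by isometries. An element that acts trivially preserves $P$, and is therefore the identity. So the action is faithful, and contains no reflection since $\Gamma$ has no torsion. Hence $c$ embeds $\Gamma$ in $\R$. Thus $\Gamma$ is free abelian, of rank $3$ because $X_K$ is a closed aspherical 3-manifold. We conclude that $X_K\cong\T^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{topology}]
The map $g=f|_M$ is quasi-Anosov. Pass to an iterate for which the attractors and repellers are connected and the other basic sets are fixed points. By Lemma \ref{saddles}, each component $K$ of $\cA$ consists of an attractor $\Lambda$ and finitely many planes $W^u(z)$ with $W^u(z)-\{z\}\subset W^s(\Lambda)$. By Lemma \ref{noP2}, $X_K$ is defined.

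Every line of $\cS$ meets $\Lambda$. Indeed, it meets $K$, and the claim is clear unless it does so at one of the fixed points $z$. In that case take $y\in W^u(z)-\{z\}$. By Lemma \ref{saddles}, the stable line of $y$ reaches $\Lambda$ after crossing finitely many gaps of $K$. The line through $z$ crosses the same slabs, so it also reaches $\Lambda$.

By Proposition \ref{torus}, $W^s(\cA)$ is a finite disjoint union of punctured tori, and by symmetry so is $W^u(\cR)$. In each component of $M-(\cA\cup\cR)$, cut $M$ along the unit sphere of the $\cA$-chart. By \eqref{ends} and the Schoenflies theorem, the exterior of this sphere is a punctured ball about $0$ in the $\cR$-chart. So the pieces on both sides are tori with balls removed.

Thus $M$ is obtained from $k\ge1$ tori by removing disjoint balls and identifying the boundary spheres in pairs. As $M$ is connected, $k-1$ of these identifications form the connected sum of the tori. Each remaining one adds a handle \cite[Lemma 3.8]{hempel}, which is orientable if $M$ is. Tori and handles are prime, so this is a prime decomposition.
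\end{proof}

\section{DA-diffeomorphisms -- Proof of Theorem \ref{dynamics}(2)}\label{s.DA}

Let $A$ be a hyperbolic automorphism of $\T^3$ of stable index one, and $Q$ a finite invariant set. Smale's surgery at the points of $Q$ produces the \emph{DA-diffeomorphism} $f^A_Q$ \cite{smale,P1}. It is homotopic to $A$ relative to $Q$. Its non-wandering set consists of the repelling set $Q$ and a codimension-one expanding attractor, whose stable lines lie in those of $A$. For $Q=\emptyset$ it is $A$ itself.

We also recall Franks' semiconjugacy \cite{franks}. If $\tilde g$ lifts a homeomorphism of $\T^3$ whose linear part $A$ is hyperbolic, there is a continuous $h:\R^3\to\R^3$ such that $h\tilde g=Ah$ and $h-\mathrm{id}$ is $\Z^3$-periodic. In particular $h$ is proper and onto.

Replace $g$ by $g^n$ and apply Proposition \ref{torus} with $K=\Lambda$. We keep the notation of its proof, identify $X_\Lambda$ with $\T^3$, and extend $c:\Z^3\to\R$ linearly to $\R^3$. The map $g$ extends to a homeomorphism of $X_\Lambda$ that preserves $\cS$. Let $\tilde g$ be a lift and $A$ its linear part. After adding a constant to $F$,
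$$F\circ\tilde g=\sigma F,\qquad c\circ A=\sigma c,\qquad\text{where }\sigma=\pm\lambda .$$

\begin{lema}\label{semi}
The matrix $A$ is hyperbolic, its unstable space is $E^u_A=\ker c$, and $c\circ h=F$. Let $\tilde Q$ be the image under $h$ of the set of lifted origins. Then $h$ maps the closure of each lifted slab onto a plane $q+E^u_A$, $q\in\tilde Q$, and the fibers of $h$ over this plane are the closed verticals of that slab. All other fibers are points.
\end{lema}

\begin{proof}
The eigenvalue $\sigma$ is irrational, as $\det A=\pm1$ and $|\sigma|<1$. The three-dimensional rational space $c(\mathbb Q^3)$ is a vector space over $\mathbb Q(\sigma)$, so $\sigma$ has degree $3$. Thus $\pm1$ are not eigenvalues. A non-real pair of eigenvalues of modulus one would force $|\sigma|=1$. So $A$ is hyperbolic and $h$ exists. The function $c\circ h-F$ is periodic, and composing with $\tilde g$ multiplies it by $\sigma$. Hence it vanishes.

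It follows that $h$ maps a regular level $P$ onto a plane parallel to $\ker c$. Points of the leaf $P$ are backward asymptotic, so $\ker c=E^u_A$. By \eqref{growth}, two points of a line stay at bounded distance under forward iteration. So $h$ maps each line monotonically onto a stable line of $A$.

We claim that $h|_P$ is injective. The compact set $h^{-1}([0,1]^3)$ lies in a compact set $C=\psi_{\R}(D)\cap\{|F|\le r\}$, where $D\subset P$ is a closed disc. Cover $C\cap\tilde\Lambda$ by finitely many boxes. A regular level meets $C$ in a connected set, and meets each box in at most one plaque. So its intersection with $C$ has bounded diameter in the leaf metric, uniformly in the level. Now let $y,y'\in P$ have the same image. For each $i\ge0$, some deck transformation carries both $\tilde g^iy$ and $\tilde g^iy'$ into $C$, and they lie on a common regular level. Their leaf distance is therefore bounded, and $y=y'$.

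Thus distinct lines have disjoint images, and the fibers of $h$ are the maximal arcs of lines on which $F$ is constant. Those that are not points are the closed verticals of the slabs. If $L$ is a side of a lifted slab, $h$ maps it injectively, hence openly, into the plane $h(p)+E_A^u$. The image is invariant under an affine expansion of this plane about $h(p)$, since $p$ projects to a periodic point. So it is the whole plane. Finally, $p$ and the origin lie on the same closed vertical, so $h(p)\in\tilde Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dynamics}(2)]
The set $Q=\tilde Q/\Z^3$ is finite and $A$-invariant. Put $g'=f^A_Q$. Its attractor has the connected basin $\T^3-Q$, on which $E^s$ is orientable, so no side is paired with itself. Hence the constructions above apply to $g'$, with compactification $\T^3$ and origins $Q$; we mark them with primes. Choose the lift $\tilde g'$ that agrees with $A$ on $\tilde Q$. For $q\in\tilde Q$ the vector $h'(q)-q$ has a bounded $A$-orbit, so it is $0$. Thus $h$ and $h'$ have their nontrivial fibers over the same planes. Since $\ker c'=\ker c$, we may rescale $\mu'$ and orient the lines so that $c'=c$.

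We now make the coordinate \eqref{chart} equivariant. Fix $\kappa>1$ with $\kappa\nu<1$ and $\kappa\nu'<1$. For a stable arc or ray $J$, put
$$\|J\|=\sum_{i\in\Z}\kappa^i\min\{1,\operatorname{length}(g^iJ)\}.$$
For bounded arcs the series converges locally uniformly and increases strictly with $J$. For rays it diverges. Also $\|gJ\|=\|J\|/\kappa$. Define $\tau$ by \eqref{chart}, measuring $a$ and $b$ with $\|\cdot\|$. It extends continuously to the closure of each lifted slab, with value $0$ at the origin, and maps each closed vertical increasingly onto $[-\infty,\infty]$. It is $\Z^3$-invariant, and $\tau\circ\tilde g=\operatorname{sign}(\sigma)\,\kappa\tau$. Define $\tau'$ in the same way.

Let $\Phi(z)$ be the unique point with $h'(\Phi(z))=h(z)$ and, if the fiber is nontrivial, $\tau'(\Phi(z))=\tau(z)$. Then $\Phi$ is a $\Z^3$-equivariant bijection of $\R^3$, it matches the origins, and
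$$\Phi\tilde g=\tilde g'\Phi,\qquad F'\circ\Phi=F.$$
Its restriction to each closed slab is continuous, because $(h,\tau)$ and $(h',\tau')$ are proper continuous bijections onto $(q+E^u_A)\times[-\infty,\infty]$.

To see that $\Phi$ is continuous, let $z_i\to z$. As $h'$ is proper, we may assume $\Phi(z_i)\to w$, and then $h'(w)=h(z)$. If this fiber is a point, $w=\Phi(z)$. Otherwise the level of $F$ through $z$ is a closed slab, and we are done if the $z_i$ lie in it. So suppose, say, that $F(z_i)<F(z)$ for all $i$. Every point of the fiber except its lower endpoint has a neighborhood on which $F\ge F(z)$. Hence $z$ is the lower endpoint of its fiber. For the same reason so is $w$, and again $w=\Phi(z)$.

Therefore $\Phi$ descends to a homeomorphism $X_\Lambda\to\T^3$. Removing the origins gives the required conjugacy $W^s(\Lambda)\to\T^3-Q$.
\end{proof}

\section{An example of a quasi-Anosov diffeomorphism\\ with a twisted handle}\label{s.example}

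Take a DA-diffeomorphism with two fixed sources, which near each source commutes with $-\mathrm{id}$ in linear coordinates centered there. Glue it at both punctures to a copy of its inverse, by the method of \cite{FR}. As in \cite[\S1]{FRH}, the result is a quasi-Anosov diffeomorphism of a connected sum of two tori and a handle.

Now compose one of the two gluing maps with $-\mathrm{id}$. Near that source, $-\mathrm{id}$ preserves the dynamics and the stable foliation, so the new diffeomorphism still satisfies Axiom A and \eqref{qt}. But $-\mathrm{id}$ reverses the orientation of $\R^3$, so one of the two manifolds is non-orientable, and its handle is twisted. Both kinds of handle are therefore needed in Theorem \ref{topology}.

\end{document}
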